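\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\aleq}{\precsim}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Free boundary regularity via Wente's inequality]{Free boundary regularity for systems with antisymmetric potential via Wente's inequality}
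\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of a theorem of Schikorra: on a two-dimensional domain, solutions of $\lap U=\Omega\cdot\nabla U$ with an antisymmetric $L^2$-potential which meet a closed support manifold orthogonally are H\"older continuous up to the boundary. The proof yields every exponent below one.

An explicit embedding of $\R^N$ into $\C^N$ turns the boundary condition into a Schwarz reflection, without any a priori information on the image of $U$. For the reflected system we construct a conservation law directly from a linear Dirichlet problem. The only compensation estimate is Wente's inequality. No Coulomb gauge, Hardy space or nonlocal operator is used, and interior regularity is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Euler--Lagrange equations of conformally invariant functionals on a domain $D\subset\R^2$ grow quadratically in the gradient. Two standard examples are the equation of harmonic maps into a closed submanifold of $\R^N$ with second fundamental form $\mathrm{II}$, and the equation of surfaces with prescribed mean curvature $H$,
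\[
\lap U=\mathrm{II}(U)(\nabla U,\nabla U),\qquad \lap U=2H(U)\,\partial_1U\wedge\partial_2U .
\]
For $U\in H^1$ the right-hand sides are merely integrable, which by itself does not even force $U$ to be bounded. Continuity comes from cancellation. Wente \cite{Wente} found such a cancellation for constant $H$. Harmonic maps were treated by H\'elein \cite{Helein}, and bounded Lipschitz $H$ by Bethuel \cite{Bethuel}. Rivi\`ere then identified the structure common to all these equations: they can be written as
\begin{equation}\label{eq:riviere}
\lap U^j=\Omega_{jk}\cdot\nabla U^k\quad\text{in }D,\qquad \Omega_{jk}=-\Omega_{kj}\in L^2(D,\R^2).
\end{equation}

\begin{theorem}[Rivi\`ere \cite{Riviere}]\label{th:riviere}
Every weak solution $U\in H^1(D,\R^N)$ of \eqref{eq:riviere} is continuous in the interior of $D$.
\end{theorem}

If the trace of $U$ is continuous, then $U$ is continuous on $\overline D$ by a result of M\"uller and Schikorra \cite{MS}. In a free boundary problem the trace $u$ is only known to lie in a support manifold $\mN$, and one has
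\begin{equation}\label{eq:free}
\begin{cases}
\lap U=\Omega\cdot\nabla U&\text{in }D,\\
\partial_\nu U\perp T_u\mN&\text{on }\partial D.
\end{cases}
\end{equation}
As usual, $\partial_\nu U$ is defined by Green's formula. That is, \eqref{eq:free} means that
\begin{equation}\label{eq:weak}
\int \scp{\nabla U}{\nabla\Phi}+\scp{\Omega\cdot\nabla U}{\Phi}=0
\end{equation}
for all $\Phi\in H^1\cap L^\infty(D,\R^N)$ whose trace lies in $T_u\mN$ almost everywhere on $\partial D$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Schikorra {\cite[Theorem 1.3]{Schikorra}}]\label{th:main}
Let $D\subset\R^2$ be a bounded domain with smooth boundary, let $\mN\subset\R^N$ be a smooth closed submanifold, and let $\Omega\in L^2(D)$ be antisymmetric. If $U\in H^1(D,\R^N)$ has trace $u\in H^{\frac12}(\partial D,\mN)$ and solves \eqref{eq:free}, then $U\in C^{0,\gamma}(\overline D,\R^N)$ for every $\gamma\in(0,1)$.
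\end{theorem}

In \cite{Schikorra} this is stated for some H\"older exponent, and is applied to harmonic maps, $H$-surfaces and general conformally invariant functionals with a free boundary. The proof there extends the theory of half-harmonic maps of Da Lio and Rivi\`ere \cite{DLR}. It derives a nonlocal system along $\partial D$, and needs an interior gauge, a nonlocal gauge and new commutator estimates. That auxiliary system plays no role here.

The closest earlier approach to ours is the reflection method. It was developed for harmonic maps by Gulliver and Jost \cite{GJ} and Scheven \cite{Scheven}, and combined with antisymmetric potentials by Chen, Jost, Wang and Zhu \cite{CJWZ}, Sharp and Zhu \cite{SZ}, and Jost, Liu and Zhu \cite{JLZ}. These papers concern harmonic and Dirac-harmonic maps, but their scheme is also the natural short route to Theorem~\ref{th:main}. It has three stages. First, interior estimates are used to confine the image of $U$ to a tubular neighborhood of $\mN$. Second, $U$ is reflected across $\mN$ in that neighborhood. Third, one applies a result of the following type.

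\begin{theorem}\label{th:master}
Let $G\subset\R^2$ be open and bounded, and let $\Lambda\geq1$. Assume that $Q\in H^1(G,\R^{n\times n})$ is symmetric with $\Lambda^{-1}I\le Q\le\Lambda I$, and that $\Theta\in L^2(G,so(n)\otimes\R^2)$. Then every weak solution $Z\in H^1(G,\R^n)$ of
\begin{equation}\label{eq:master}
\dv(Q\nabla Z)=\Theta\cdot Q\nabla Z\quad\text{in }G
\end{equation}
belongs to $C^{0,\gamma}_{loc}(G,\R^n)$ for every $\gamma\in(0,1)$.
\end{theorem}

This statement is known, see \cite[Section 2]{SZ} and the references there. The known proof follows Rivi\`ere and Struwe \cite{RS}. It uses a Coulomb gauge \cite{Uhlenbeck,Riviere,SchikorraGauge}, the Hardy space estimate for Jacobians \cite{CLMS}, and the duality with $BMO$.

We remove the first stage of this scheme and replace the third by an elementary argument. There are two observations, neither of which we have found in the literature.

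The first is that there is an embedding $\R^N\to\C^N$, with uniformly bounded distortion, which is real on $\mN$ and sends the normal directions of $\mN$ to imaginary ones. After composing with it, one can reflect by complex conjugation, wherever the values of $U$ may lie.

The second concerns Rivi\`ere's conservation law. Take $Q=I$ for simplicity. One needs a bounded matrix field $A$ with bounded inverse such that $\nabla A+A\Theta=\nabla^\perp\xi$ for some $\xi$. In \cite{Riviere} it is obtained by perturbing a Coulomb gauge. However, since $\Theta$ is antisymmetric, \emph{every} solution of this linear equation satisfies
\[
\nabla(AA^T)=\nabla^\perp\xi\,A^T+A\,\nabla^\perp\xi^T .
\]
So $\lap(AA^T)$ is a sum of Jacobians. If $A=I$ on the boundary and $\Theta$ is small, Wente's inequality shows that $AA^T$ is uniformly close to $I$. This bounds $A$ and $A^{-1}$ at once, and no gauge is needed. In particular we reprove Theorem~\ref{th:riviere} instead of using it.

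Some ingredients are borrowed. The polar decomposition which brings the reflected equation into the form \eqref{eq:master} appears, for the geodesic reflection, in \cite[Section 3]{JLZ}. The passage from a conservation law to energy decay is Rivi\`ere's \cite{Riviere,RiviereNotes}. It was used at a free boundary on a sphere by Laurain and Petrides \cite{LP}. A different globally defined reflection occurs in recent work of Gao, Wang and Zhu \cite{GWZ} on conformal immersions, who return to the tubular neighborhood when they need to invert it.

\subsection*{Outline of the paper}
Section~\ref{s:reduction} states the reflection result, Theorem~\ref{th:reflect}, and deduces Theorem~\ref{th:main} from it and Theorem~\ref{th:master}. These two theorems are proved in Sections~\ref{s:reflect} and~\ref{s:master}. The conservation law is constructed in Section~\ref{s:conservation}. The appendix recalls the short proof of Wente's inequality.

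\section{Reduction to an interior system: Proof of Theorem~\ref{th:main}}\label{s:reduction}
Let $B$ be the unit disc, $B^+=B\cap\{x_2>0\}$ and $\Gamma=B\cap\{x_2=0\}$. We identify $\C^N$ with $\R^{2N}$, with scalar product $\scp{z}{w}=\re\sum_j z^j\overline{w^j}$. Under this identification skew-Hermitian matrices become antisymmetric, and real symmetric matrices stay symmetric with the same eigenvalues.

\begin{theorem}\label{th:reflect}
Let $\Omega\in L^2(B^+)$ be antisymmetric, and let $U\in H^1(B^+,\R^N)$ have trace $u\in\mN$ almost everywhere on $\Gamma$. Assume that \eqref{eq:weak} holds on $B^+$ for all $\Phi\in H^1\cap L^\infty(B^+,\R^N)$ which vanish near $\partial B$ and satisfy $\Phi\in T_u\mN$ on $\Gamma$.

Then there are $Z\in H^1(B,\C^N)$, $Q$ and $\Theta$ which satisfy the hypotheses of Theorem~\ref{th:master} with $G=B$ and $n=2N$, and such that
\[
U=\re Z+\im Z\quad\text{in }B^+ .
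\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\gamma\in(0,1)$. Theorem~\ref{th:master} with $Q=I$ gives $U\in C^{0,\gamma}_{loc}(D)$.

Let $x_0\in\partial D$, and choose a simply connected, smoothly bounded domain $D'\subset D$ which coincides with $D$ near $x_0$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pommerenke}, a Riemann map of $B$ onto $D'$ extends to a diffeomorphism of the closures. Composing with a M\"obius map and rescaling, we get a conformal diffeomorphism $\tau$ of $\overline{B^+}$ onto a neighborhood of $x_0$ in $\overline D$, with $\tau(0)=x_0$ and $\tau(\Gamma)\subset\partial D$.

The integral in \eqref{eq:weak} is conformally invariant if $\Omega$ is pulled back as a $1$-form, and the pullback is again antisymmetric and in $L^2$. Hence Theorem~\ref{th:reflect} applies to $U\circ\tau$. By Theorem~\ref{th:master}, the resulting map $Z$ belongs to $C^{0,\gamma}_{loc}(B)$. Thus $U$ is of class $C^{0,\gamma}$ in a neighborhood of $x_0$ in $\overline D$, and we conclude by compactness of $\overline D$.
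\end{proof}

\subsection{Notation and Wente's inequality}
We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl V=\partial_1V_2-\partial_2V_1$. A dot denotes contraction of the two-dimensional index, so that $\Theta\cdot Q\nabla Z=\Theta^1Q\,\partial_1Z+\Theta^2Q\,\partial_2Z$. Real matrices carry the scalar product $\scp{X}{Y}=\tr(X^TY)$ and its norm. Norms $\|\cdot\|_p$ are taken over $B$ unless another set is indicated, and $\aleq$ means $\leq$ up to a constant depending only on $n$ and $\Lambda$.

\begin{lemma}[Wente \cite{Wente}, Brezis--Coron \cite{BC}]\label{la:wente}
For $a,b\in H^1(B)$ there is a unique $w\in H^1_0(B)$ with $\lap w=\nabla^\perp a\cdot\nabla b$, and for an absolute constant $C$,
\[
\|w\|_\infty+\|\nabla w\|_2\le C\,\|\nabla a\|_2\,\|\nabla b\|_2 .
\]
\end{lemma}

Since $\dv(b\,\nabla^\perp a)=\nabla^\perp a\cdot\nabla b$, the lemma has the following consequence. If $w\in H^1(B)$ has constant trace $c$, and $a_j,b_j\in H^1(B)$ are finitely many functions, then
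\begin{equation}\label{eq:wente}
\nabla w=\sum_j b_j\nabla^\perp a_j\quad\Longrightarrow\quad \|w-c\|_\infty\le C\sum_j\|\nabla a_j\|_2\,\|\nabla b_j\|_2 .
\end{equation}

\section{Schwarz reflection in \texorpdfstring{$\C^N$}{C\^{}N}: Proof of Theorem~\ref{th:reflect}}\label{s:reflect}
For $y\in\mN$ let $\Pi(y)$ be the orthogonal projection onto $T_y\mN$. Fix $f\in C_c^\infty(\R^N)$ which equals $\frac12\dist(\cdot,\mN)^2$ near $\mN$, and let $S$ be its Hessian. Near $\mN$ we have $\nabla f(y)=y-\pi(y)$, where $\pi$ is the nearest point projection. Therefore
\begin{equation}\label{eq:f}
\nabla f=0\quad\text{and}\quad S=I-\Pi\qquad\text{on }\mN .
\end{equation}
The embedding announced in the introduction is
\[
F:\R^N\to\C^N,\qquad F(y):=y-\nabla f(y)+i\,\nabla f(y).
\]
It satisfies $\re F(y)+\im F(y)=y$ and $DF=I-S+iS$. The matrix $S$ is real and symmetric, and $(1-s)^2+s^2\ge\frac12$ for all real $s$. So we may define, on all of $\R^N$,
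\[
q:=\big((I-S)^2+S^2\big)^{-\frac12},\qquad p:=q\,DF .
\]
Both maps are smooth and equal to $I$ outside a compact set. The matrix $q$ is real and symmetric, with $\Lambda^{-1}I\le q\le\Lambda I$ for some $\Lambda$. The matrix $p$ is unitary, because $q$ commutes with $S$. By \eqref{eq:f},
\begin{equation}\label{eq:onN}
F(y)=y\quad\text{and}\quad p(y)=\Pi(y)+i\,(I-\Pi(y))\qquad\text{for }y\in\mN .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:reflect}]
On $B^+$ we set
\[
Z:=F(U),\qquad Q:=q(U),\qquad P:=p(U),\qquad \Theta:=\nabla P\,P^*+P\,\Omega\,P^* .
\]
Since $F$, $q$ and $p$ are Lipschitz, $Z$, $Q$ and $P$ belong to $H^1$. Since $PP^*=I$ and $\Omega^*=-\Omega$, the potential $\Theta\in L^2$ is skew-Hermitian. The chain rule gives
\begin{equation}\label{eq:chain}
Q\nabla Z=P\nabla U,\qquad \Theta\cdot Q\nabla Z=\nabla P\cdot\nabla U+P\,\Omega\cdot\nabla U .
\end{equation}
For $\varphi\in C_c^\infty(B,\C^N)$ we abbreviate
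\[
L[\varphi]:=\scp{Q\nabla Z}{\nabla\varphi}+\scp{\Theta\cdot Q\nabla Z}{\varphi}.
\]
Let $\Phi:=\re(P^*\varphi)\in H^1\cap L^\infty(B^+,\R^N)$. Using \eqref{eq:chain} and the fact that $U$ and $\Omega$ are real, we find
\[
L[\varphi]=\scp{\nabla U}{\nabla(P^*\varphi)}+\scp{\Omega\cdot\nabla U}{P^*\varphi}
=\scp{\nabla U}{\nabla\Phi}+\scp{\Omega\cdot\nabla U}{\Phi}.
\]
If $\varphi$ is real on $\Gamma$, then by \eqref{eq:onN} the trace of $\Phi$ on $\Gamma$ is $\Pi(u)\varphi\in T_u\mN$. So $\Phi$ is admissible in \eqref{eq:weak}, and
\begin{equation}\label{eq:half}
\int_{B^+}L[\varphi]=0\qquad\text{whenever $\varphi$ is real on $\Gamma$}.
\end{equation}

Now we reflect. For $x\in B^+$ and $\bar x=(x_1,-x_2)$ put
\[
Z(\bar x):=\overline{Z(x)},\quad Q(\bar x):=Q(x),\quad \Theta^1(\bar x):=\overline{\Theta^1(x)},\quad \Theta^2(\bar x):=-\overline{\Theta^2(x)} .
\]
By \eqref{eq:onN} the trace of $Z$ on $\Gamma$ is real, so $Z\in H^1(B)$. Also $Q\in H^1(B)$, and $\Theta\in L^2(B)$ is skew-Hermitian.

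Let $\varphi\in C_c^\infty(B,\C^N)$ be arbitrary, and set $\tilde\varphi(x):=\overline{\varphi(\bar x)}$. Conjugation preserves the scalar product and commutes with $Q$, and the signs coming from $\partial_2$ and $\Theta^2$ occur in pairs. Hence $L[\varphi](\bar x)=L[\tilde\varphi](x)$. Since $\varphi+\tilde\varphi$ is real on $\Gamma$, \eqref{eq:half} yields
\[
\int_B L[\varphi]=\int_{B^+}L[\varphi+\tilde\varphi]=0 .
\]
This is \eqref{eq:master} in $B$.
\end{proof}

\begin{remark}
Every function in $H^1_0\cap L^\infty$ is the $H^1$-limit of a uniformly bounded sequence in $C_c^\infty$. Given the interior equation, the integral in \eqref{eq:weak} therefore depends only on the trace of $\Phi$. We have used only traces of the form $\Pi(u)\varphi$ with smooth $\varphi$. So it is enough to assume the boundary condition in the form $\Pi(u)\partial_\nu U=0$ in the sense of distributions.
\end{remark}

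\section{Regularity for the reflected system: Proof of Theorem~\ref{th:master}}\label{s:master}
Theorem~\ref{th:master} follows from a decay estimate for the Dirichlet energy.

\begin{proposition}\label{pr:decay}
There are $\eps_0\in(0,1)$ and $C_0\geq1$, depending only on $n$ and $\Lambda$, with the following property. If $Z$, $Q$, $\Theta$ are as in Theorem~\ref{th:master} with $G=B$, and $\eps:=\|\Theta\|_2+\|\nabla Q\|_2\le\eps_0$, then
\[
\|\nabla Z\|_{2,B(0,\theta)}\le C_0\,(\theta+\eps)\,\|\nabla Z\|_{2,B}\qquad\text{for all }\theta\in(0,1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:master}]
Given $\gamma\in(0,1)$, choose $\theta\in(0,\eps_0)$ with $2C_0\theta\le\theta^\gamma$. Let $G'\Subset G$. By absolute continuity of the integral there is $R>0$ such that for all $x\in G'$ we have $B(x,R)\subset G$ and
\[
\|\Theta\|_{2,B(x,R)}+\|\nabla Q\|_{2,B(x,R)}\le\theta .
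\]
For $r\le R$ we apply Proposition~\ref{pr:decay} to $Z(x+r\,\cdot)$, $Q(x+r\,\cdot)$ and $r\,\Theta(x+r\,\cdot)$. This gives $\|\nabla Z\|_{2,B(x,\theta r)}\le\theta^\gamma\|\nabla Z\|_{2,B(x,r)}$, and by iteration
\[
\|\nabla Z\|_{2,B(x,r)}\le\Big(\frac{r}{\theta R}\Big)^{\gamma}\,\|\nabla Z\|_{2,G}\qquad\text{for all }x\in G',\ r\le R .
\]
Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} now implies $Z\in C^{0,\gamma}_{loc}(G')$.
\end{proof}

\subsection{Energy decay: Proof of Proposition~\ref{pr:decay}}
Take $\eps_0$ from Theorem~\ref{th:conservation} below. That theorem provides $A\in H^1\cap L^\infty$ and $\xi\in H^1$ with
\[
(\nabla A+A\Theta)\,Q=\nabla^\perp\xi,\qquad |A|+|A^{-1}|\aleq1,\qquad \|\nabla A\|_2+\|\nabla\xi\|_2\aleq\eps .
\]
Set $V:=AQ\nabla Z$, so that $|V|\aleq|\nabla Z|\aleq|V|$. The right-hand side of \eqref{eq:master} is integrable, so we may test that equation with $A^T\varphi\in H^1_0\cap L^\infty$ for $\varphi\in C_c^\infty(B,\R^n)$. This gives the first of the two identities
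\[
\dv V=(\nabla A+A\Theta)\cdot Q\nabla Z=\nabla^\perp\xi\cdot\nabla Z,\qquad \curl V=\nabla^\perp(AQ)\cdot\nabla Z .
\]
The second holds because $\curl\nabla Z=0$. Both right-hand sides are sums of Jacobians, and $\|\nabla(AQ)\|_2\aleq\eps$. By Lemma~\ref{la:wente} there are $v,w\in H^1_0(B,\R^n)$ with $\lap v=\dv V$, $\lap w=\curl V$ and
\[
\|\nabla v\|_2+\|\nabla w\|_2\aleq\eps\,\|\nabla Z\|_2 .
\]
The field $Y:=V-\nabla v-\nabla^\perp w$ is free of divergence and curl, hence harmonic. As $|Y|^2$ is subharmonic,
\[
\|Y\|_{2,B(0,\theta)}\le\theta\,\|Y\|_2\aleq\theta\,\|\nabla Z\|_2 .
\]
Consequently,
\[
\|\nabla Z\|_{2,B(0,\theta)}\aleq\|Y\|_{2,B(0,\theta)}+\|\nabla v\|_2+\|\nabla w\|_2\aleq(\theta+\eps)\,\|\nabla Z\|_2 ,
\]
which proves Proposition~\ref{pr:decay}.\qed

\section{A conservation law without Coulomb gauge}\label{s:conservation}
It remains to construct $A$ and $\xi$. For $Q=I$ the existence of such fields is due to Rivi\`ere \cite[Theorem I.4]{Riviere}.

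\begin{theorem}\label{th:conservation}
There is $\eps_0=\eps_0(n,\Lambda)\in(0,1)$ with the following property. Let $Q$ and $\Theta$ be as in Theorem~\ref{th:master} with $G=B$, and assume $\eps:=\|\Theta\|_2+\|\nabla Q\|_2\le\eps_0$. Then there are $A,\xi\in H^1(B,\R^{n\times n})$ with
\[
(\nabla A+A\Theta)\,Q=\nabla^\perp\xi,\qquad \|AA^T-I\|_\infty\le\tfrac12,\qquad \|\nabla A\|_2+\|\nabla\xi\|_2\aleq\eps .
\]
In particular, $|A|+|A^{-1}|\aleq1$ almost everywhere.
\end{theorem}

\begin{proof}
For $A\in H^1$ the product $A\Theta$ need not be in $L^2$. We therefore truncate $A$ in this term, and show afterwards that the truncation is never active. Let $K:=\sqrt n+1$, and for $X\in\R^{n\times n}$ define
\[
h(X):=\begin{cases}\frac12|X|^2&\text{if }|X|\le K,\\[2pt] K|X|-\frac12K^2&\text{if }|X|>K,\end{cases}
\qquad T(X):=\frac{KX}{\max\{K,|X|\}} .
\]
Then $h$ is of class $C^1$ with gradient $T$. The map $T$ is $1$-Lipschitz, and $|T|\le K$.

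\underline{Step 1: the truncated problem.}
For $X\in L^2(B,\R^{n\times n})$, the Lax--Milgram lemma gives a unique $A_X\in I+H^1_0(B,\R^{n\times n})$ with
\[
\dv\big((\nabla A_X+T(X)\Theta)\,Q\big)=0\quad\text{in }B .
\]
Testing with $A_X-I$ and with $A_X-A_{X'}$, we obtain
\[
\|\nabla A_X\|_2\le\Lambda^2K\eps,\qquad \|\nabla(A_X-A_{X'})\|_2\le\Lambda^2\,\big\|(T(X)-T(X'))\,\Theta\big\|_2 .
\]
By the second estimate and dominated convergence, $X\mapsto A_X$ is continuous on $L^2$. By the first, it takes values in
\[
\{A\in I+H^1_0:\ \|\nabla A\|_2\le\Lambda^2K\eps\},
\]
which by Rellich's theorem is a compact convex subset of $L^2$. A continuous self-map of such a set has a fixed point $A$, by Schauder's theorem \cite[Theorem 11.1]{GT}.

The field $(\nabla A+T(A)\Theta)Q\in L^2$ is divergence free in the disc, so it equals $\nabla^\perp\xi$ for some $\xi\in H^1$. Thus
\begin{equation}\label{eq:truncated}
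\nabla A=\nabla^\perp\xi\,Q^{-1}-T(A)\,\Theta,\qquad \|\nabla A\|_2+\|\nabla\xi\|_2\aleq\eps .
\end{equation}
Since $T(A)$ and $Q^{-1}$ are bounded, and $|\nabla T(A)|\le|\nabla A|$, we also have
\begin{equation}\label{eq:product}
T(A)\,Q^{-1}\in H^1,\qquad \big\|\nabla\big(T(A)\,Q^{-1}\big)\big\|_2\aleq\eps .
\end{equation}

\underline{Step 2: $A$ is bounded.}
The antisymmetry of $\Theta$ implies $\scp{X}{X\Theta}=\tr(X^TX\,\Theta)=0$ for every matrix $X$. Hence the chain rule, \eqref{eq:truncated} and the symmetry of $Q$ give
\[
\nabla\big(h(A)\big)=\scp{T(A)}{\nabla A}=\scp{T(A)\,Q^{-1}}{\nabla^\perp\xi}.
\]
The function $h(A)\in H^1(B)$ has the constant trace $h(I)=\frac n2$. By \eqref{eq:wente} and \eqref{eq:product},
\[
\big\|h(A)-\tfrac n2\big\|_\infty\aleq\eps^2 .
\]
For $\eps_0$ small this gives $h(A)\le\frac12K^2$, that is, $|A|\le K$ almost everywhere. So $T(A)=A$, and \eqref{eq:truncated} is the desired equation.

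\underline{Step 3: $A$ is almost orthogonal.}
Now $A\in H^1\cap L^\infty$, so $AA^T$ belongs to $H^1$ and has trace $I$ on $\partial B$. By \eqref{eq:truncated},
\[
\nabla(AA^T)=\nabla^\perp\xi\,(AQ^{-1})^T+(AQ^{-1})\,\nabla^\perp\xi^T-A\,(\Theta+\Theta^T)\,A^T ,
\]
and the last term vanishes. We apply \eqref{eq:wente} to each entry and use \eqref{eq:product} once more. This gives $\|AA^T-I\|_\infty\aleq\eps^2$, and the claim follows for $\eps_0$ small.
\end{proof}

\appendix
\section{Wente's inequality}
For completeness we recall the proof of Lemma~\ref{la:wente} from \cite[Lemma A.1]{BC}. Uniqueness is clear. The estimate is bilinear and does not change when constants are added to $a$ and $b$. By extension and approximation it therefore suffices to treat $a,b\in C_c^\infty(\R^2)$, with the norms of $\nabla a$ and $\nabla b$ taken over $\R^2$.

Let $J:=\nabla^\perp a\cdot\nabla b$ and $\psi:=\frac1{2\pi}\log|\cdot|\ast J$. In polar coordinates $(r,\vartheta)$ around any point $x$ we have $rJ=\partial_r(a\,\partial_\vartheta b)-\partial_\vartheta(a\,\partial_rb)$. An integration by parts gives
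\[
2\pi\,\psi(x)=-\int_0^\infty\int_0^{2\pi}a\,\partial_\vartheta b\;d\vartheta\,\frac{dr}{r}.
\]
In the inner integral we may subtract from $a$ its mean over the circle. By Wirtinger's inequality that integral is then bounded in absolute value by $\|\partial_\vartheta a\|_{2,(0,2\pi)}\|\partial_\vartheta b\|_{2,(0,2\pi)}$. The Cauchy--Schwarz inequality in $r$ yields $2\pi|\psi(x)|\le\|\nabla a\|_2\|\nabla b\|_2$.

Let $w$ solve $\lap w=J$ in $B$ with $w=0$ on $\partial B$. Then $w-\psi$ is harmonic in $B$, so $\|w\|_\infty\le2\|\psi\|_{\infty}$ by the maximum principle. Finally,
\[
\|\nabla w\|_2^2=-\int_B w\,J\le\|w\|_\infty\,\|\nabla a\|_2\,\|\nabla b\|_2 ,
\]
and Lemma~\ref{la:wente} follows.\qed

\end{document}
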